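# One half is the approximability threshold for constrained assortment optimization under the Markov chain choice model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For cardinality-constrained assortment optimization under the Markov chain choice model, the best known results were a (1/2 − ε)-approximation and APX-hardness. Under a matroid constraint, the best known factor was 1/4. We close both gaps. We give a deterministic polynomial-time 1/2-approximation for every matroid. We also show that, under the Exponential Time Hypothesis, no polynomial-time algorithm achieves 1/2 + ε, even for a cardinality constraint. The same hardness follows from the Small-Set Expansion Hypothesis.

## 1. Introduction

In the Markov chain choice model of Blanchet, Gallego and Goyal [5], there are products $1,\dots,n$ with prices $r_i\ge0$. A customer starts at product $i$ with probability $\lambda_i$. If her current product $i$ is offered, she buys it. Otherwise she moves to $j$ with probability $P_{ij}$, and leaves with the remaining probability. As usual, the data are rational and the substochastic matrix $P$ has spectral radius below 1. The goal is to find a feasible assortment $S\subseteq[n]$ that maximizes the expected revenue $\mathrm{Rev}(S)$.

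We also treat the *customized* problem. Here there are several customer types $\theta$, each with its own chain and prices. The firm stocks a feasible set $S$ and shows each type its best subset of $S$. After absorbing the type probabilities into the prices, the objective is
$$\sum_\theta\ \max_{T\subseteq S}\mathrm{Rev}_\theta(T).$$
With one type and a downward-closed constraint, this is the ordinary problem.

### Previous results

The unconstrained problem is solvable in polynomial time [5, 13]. Désir, Goyal, Segev and Ye [9] obtained the factor 1/2 − ε for a cardinality constraint and 1/3 − ε for a knapsack constraint, and proved APX-hardness.

Udwani [19] obtained 1/2 − ε for a knapsack constraint and 1/4 for a matroid constraint. He also showed that 1/2 cannot be beaten with polynomially many value queries for the abstract class of submodular order functions. That query bound does not apply to an explicitly given Markov chain.

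The customized problem was introduced by El Housni and Topaloglu [12] for multinomial logit types, which are special Markov chains. For such types, Udwani [19] obtained 1/4 under a matroid constraint. El Housni and Hennebelle [11] recently obtained a randomized 1/2-approximation under cardinality constraints.

To our knowledge, these are the best previous bounds.

### New results

ETH denotes the Exponential Time Hypothesis. SSEH denotes the Small-Set Expansion Hypothesis, stated in Section 5.

**Theorem 1.** Fix $\varepsilon>0$ and consider Markov chain assortment optimization with a cardinality constraint.

1. Under ETH, there is no polynomial-time $(1/2+\varepsilon)$-approximation. For any fixed $\delta>0$, there is none even with running time $N^{(\log N)^{1/2-\delta}}$, where $N$ is the input length.
2. Under SSEH, $(1/2+\varepsilon)$-approximation is NP-hard.

Both statements hold even when there are only two prices and each customer visits at most two products.

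**Theorem 2.** For every matroid given by an independence oracle, Markov chain assortment optimization has a deterministic polynomial-time $1/2$-approximation. So does the customized problem, with any number of Markov chain types.

| Constraint | Previous algorithm | Previous hardness | This paper |
|---|---|---|---|
| Cardinality | 1/2 − ε [9] | APX-hard [9] | 1/2 achievable; 1/2 + ε hard |
| Knapsack | 1/2 − ε [19] | APX-hard [9] | 1/2 + ε hard |
| Matroid | 1/4 [19] | APX-hard [9] | 1/2 achievable; 1/2 + ε hard |

Under ETH, the threshold is therefore exactly 1/2 in all three cases. We do not derive the lower bound from P ≠ NP alone.

### Approach

Our algorithm has a parallel in the work of Akchen and Mišić [3] on decision forests. They view assortment optimization as a two-stage problem with one linear program for each customer type. Their key observation is that a greedy procedure solves this program, with an explicit dual solution, *even when the assortment is fractional*. They use the dual to generate Benders cuts.

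We construct a second-stage program with the same property for Markov chains, and use its dual for rounding. The explicit primal–dual pair shows that the second-stage value is convex along every exchange direction $e_a-e_b$. Hence pipage rounding [1, 7] loses nothing, although revenue is not submodular.

As in the hardness proof of [3], our lower bound uses cheap products as Boolean variables that steer customers toward or away from lucrative products. Reaching the constant 1/2 with memoryless customers requires a strong gap problem on bipartite graphs. We prove that problem hard by combining the entropy method of Braverman, Ko, Rubinstein and Weinstein [6] with a blowing-up argument in the style of Ahlswede, Gács and Körner [2].

## 2. The algorithm

### 2.1 The second-stage program

Fix one customer type and consider her walk when nothing is offered. Let $G=(I-P)^{-1}$, so that $G_{ij}$ is the expected number of visits to $j$ starting from $i$. Put
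$$H_{ij}=G_{ij}/G_{jj},\qquad h_j=\sum_i\lambda_iH_{ij}.$$
Then $H_{ij}$ is the probability of ever visiting $j$ from $i$, and $h_j$ is the probability that the customer ever visits $j$. The matrix $H$ is invertible and has unit diagonal.

For $y\in[0,1]^n$, define
$$\Phi(y)=\max\Big\{r\cdot z\ :\ z\ge0,\quad z_i\le y_i\Big(h_i-\sum_{j\ne i}z_jH_{ji}\Big)\ \text{ for all }i\Big\}.\tag{1}$$
We treat $h$ and $z$ as row vectors and $r$ as a column vector. For $T\subseteq\operatorname{supp}y$, let $M=M(T,y)$ be the $T\times T$ matrix with
$$M_{ii}=1/y_i,\qquad M_{ij}=H_{ij}\quad(i\ne j).$$

The sign pattern in the next lemma is classical in the theory of inverse M-matrices [16]. We include a probabilistic proof.

**Lemma 3.** The matrix $M$ is invertible, and $B=M^{-1}$ has the following properties.

(a) The vector $z$ with $z_T=h_TB$ and $z=0$ outside $T$ is feasible for (1). If $y=1$ on $T$, it is the vector of purchase probabilities of the assortment $T$.

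(b) The matrix $H_{[n],T}B$ is entrywise nonnegative.

(c) $B_{ij}\le0$ for $i\ne j$, and $B_{ii}\ge y_i$.

*Proof.* Write $M=H_{T,T}+D$, where $D$ is diagonal with entries $D_i=1/y_i-1\ge0$. Set $p_i=1/(1+G_{ii}D_i)$ for $i\in T$, and $p_i=0$ otherwise.

Consider a customer who, until she has bought something, buys $i$ with probability $p_i$ on each visit to $i$. For the analysis, let her walk continue after the purchase. Let $z_i$ be the probability that she buys $i$. Let $v_i$ be her expected number of visits to $i$ up to and including the time of purchase, counting all visits if she never buys. Then $z_i=p_iv_i$.

Splitting all visits to $i$ at the time of purchase gives
$$h_iG_{ii}=v_i+\sum_jz_jG_{ji}-z_i.$$
Hence
$$h_i-\sum_jz_jH_{ji}=\frac{v_i-z_i}{G_{ii}}\ge0\qquad\text{for all }i.\tag{2}$$
For $i\in T$, the middle expression equals $D_iz_i$. Thus $z_TM=h_T$.

Apply the same argument to each deterministic starting product. It gives $QM=H_{[n],T}$, where $Q_{ji}\ge0$ is the probability of buying $i\in T$ when starting from $j$. If $Mc=0$, then $H_{[n],T}c=0$, so $c=0$ because $H$ is invertible. Therefore $M$ is invertible and $Q=H_{[n],T}B$. This proves (b).

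The identity $z_TM=h_T$ says that the constraints of (1) indexed by $T$ hold with equality. The other constraints follow from (2). If $y=1$ on $T$, then $p=1$ on $T$. This proves (a).

Finally, $Q_{T,T}=(M-D)B=I-DB$. If every $D_i$ is positive, this gives $B_{ij}\le0$ for $i\ne j$. The general case follows by continuity. Consequently $1=(BM)_{ii}\le B_{ii}/y_i$, which proves (c). ∎

### 2.2 A greedy primal–dual solution

Define $\rho_T(y)=h_T\,M(T,y)^{-1}r_T$, with $\rho_\emptyset=0$. By Lemma 3(a),
$$\rho_T(y)\le\Phi(y)\qquad\text{for every }T\subseteq\operatorname{supp}y.\tag{3}$$

The following procedure is a fractional version of Sonin's state elimination for optimal stopping [18].

> **Greedy.** Start with $T=\operatorname{supp}y$. Compute $c_T=M(T,y)^{-1}r_T$ and set $c=0$ outside $T$. While some $c_i$ is negative, delete one such $i$ from $T$ and recompute $c$.

**Lemma 4.** Greedy ends with $c\ge0$ and $\Phi(y)=\rho_T(y)$. In particular, $\Phi(\mathbf 1_S)=\max_{T\subseteq S}\mathrm{Rev}(T)$, and Greedy finds a maximizer.

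*Proof.* We maintain the invariant that $(Hc)_j\ge r_j$ for every deleted product $j$.

Suppose $i$ is about to be deleted, and let $M$ and $B$ be the current matrices. Put
$$\sigma=-c_i/B_{ii}>0,\qquad c'_T=c_T+\sigma Be_i,$$
with $c'=0$ outside $T$. Then $c'_i=0$ and $Mc'_T=r_T+\sigma e_i$. So $c'$ is the vector that Greedy computes for $T\setminus\{i\}$, and $(Hc')_i=r_i+\sigma$. Lemma 3(b) gives $Hc'\ge Hc$. The invariant is preserved.

At termination $c\ge0$, and
$$r_i\le \frac{c_i}{y_i}+\sum_{j\ne i}H_{ij}c_j\qquad\text{for all }i\in\operatorname{supp}y.$$
Indeed, this is an equality for $i\in T$, and it is the invariant for deleted $i$. Every feasible $z$ vanishes outside $\operatorname{supp}y$, so
$$r\cdot z\le\sum_{j\in T}c_j\Big(\frac{z_j}{y_j}+\sum_{i\ne j}z_iH_{ij}\Big)\le\sum_{j\in T}c_jh_j=\rho_T(y).$$
Together with (3), this proves $\Phi(y)=\rho_T(y)$. The last assertion follows from (3), since $\rho_T(\mathbf 1_S)=\mathrm{Rev}(T)$ for every $T\subseteq S$. ∎

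### 2.3 Convexity along exchanges

**Lemma 5.** Let $a\ne b$, $d=e_a-e_b$ and $y(s)=y+sd$. Then $\varphi(s)=\Phi(y(s))$ is convex on the interval $J=\{s:y(s)\in[0,1]^n\}$.

*Proof.* Fix $s_0$ in the interior of $J$. Let $T$ and $c\ge0$ be the output of Greedy at $y(s_0)$, and put $g(s)=\rho_T(y(s))$. The support of $y(s)$ is constant on the interior of $J$. So, near $s_0$, the function $g$ is smooth and satisfies $g\le\varphi$, with equality at $s_0$.

We claim that $g''(s_0)\ge0$. Evaluate all quantities at $s_0$, writing $y_i$ for $y_i(s_0)$. We have
$$M'=-\operatorname{diag}(d_i/y_i^2),\qquad M''=2\operatorname{diag}(d_i^2/y_i^3),$$
$$B''=2BM'BM'B-BM''B.$$
With $z_T=h_TB\ge0$ and $c_T=Br_T\ge0$, this gives
$$g''(s_0)=2\sum_{i,j\in T}\frac{z_ic_j}{y_i^2y_j^2}\;d_id_j\,\big(B_{ij}-y_i\mathbf 1[i=j]\big).$$
The diagonal terms are nonnegative because $B_{ii}\ge y_i$. The other terms are nonnegative because $d_id_j\le0$ and $B_{ij}\le0$. This proves the claim.

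The set of pairs $(y,z)$ feasible in (1) is compact, so $\varphi$ is upper semicontinuous. Suppose it is not convex. Then there are $s_1<s_2$ in $J$ and an affine function $\ell$ that agrees with $\varphi$ at $s_1$ and $s_2$, such that $\varphi>\ell$ somewhere between them. For small $\kappa>0$, the function
$$\varphi(s)-\ell(s)+\kappa(s-s_1)(s-s_2)$$
then attains its maximum over $[s_1,s_2]$ at an interior point $s_0$.

Replace $\varphi$ by the function $g$ associated with this $s_0$. The resulting smooth function has a local maximum at $s_0$. Hence $g''(s_0)\le-2\kappa$, contradicting the claim. ∎

### 2.4 Proof of Theorem 2

**Relaxation.** Let $\mathcal P$ be the base polytope of the matroid. Solve the linear program
$$\begin{aligned}\max\quad&\sum_\theta r^\theta\cdot w^\theta\\ \text{subject to}\quad&y\in\mathcal P,\\ &0\le w_i^\theta\le y_ih_i^\theta,\qquad \sum_jw_j^\theta H^\theta_{ji}\le h_i^\theta\qquad\text{for all }i,\theta.\end{aligned}\tag{4}$$
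Related sales-based programs appear in [9, 11, 13].

The value of (4) is at least the optimum OPT. To see this, extend an optimal set to a base and let $y$ be its indicator. Let $w^\theta$ be the purchase probabilities of the best subset for type $\theta$. The last constraint is (2), and it implies $w^\theta_i\le h^\theta_i$. Since $w_i^\theta=0$ when $y_i=0$, this solution is feasible.

Linear optimization over $\mathcal P$ takes polynomial time. By the equivalence of optimization and separation [14], we can therefore solve (4) in polynomial time. We can also write the resulting $y$ as a convex combination of at most $n+1$ base indicators.

**Halving.** We halve the sales, as is familiar from prophet inequalities [4]. For each type, with the superscript omitted,
$$y_i\Big(h_i-\sum_{j\ne i}\frac{w_j}{2}H_{ji}\Big)\ge\frac{y_ih_i}{2}\ge\frac{w_i}{2}.$$
So $w/2$ is feasible for (1). Writing $F=\sum_\theta\Phi_\theta$, we obtain $F(y)\ge\mathrm{OPT}/2$.

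**Rounding.** We merge bases as in [7]. Take two distinct bases $S_1,S_2$ in the decomposition, with weights $\beta_1,\beta_2$. By symmetric base exchange, there are $a\in S_1\setminus S_2$ and $b\in S_2\setminus S_1$ such that $S_1-a+b$ and $S_2-b+a$ are both bases.

Replacing $S_1$ by $S_1-a+b$ moves $y$ to $y-\beta_1(e_a-e_b)$. Replacing $S_2$ by $S_2-b+a$ moves it to $y+\beta_2(e_a-e_b)$. By Lemma 5, one of these moves does not decrease $F$. We identify such a move with Greedy and make it.

Each move reduces $|S_1\setminus S_2|$ by one. We continue until the two bases coincide, and then merge them. After $O(n^2)$ moves in total, a single base $S$ remains, with $F(\mathbf 1_S)\ge\mathrm{OPT}/2$. Every coordinate encountered is a sum of original weights, so the bit lengths remain polynomial.

By Lemma 4, $F(\mathbf 1_S)$ is the objective value of $S$, and Greedy supplies the subset to show to each type. ∎

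## 3. From a gap problem to assortments

An instance of $\mathrm{Gap}(\eta)$ consists of nonempty finite sets $L$ and $U$, a rational probability distribution $\mu_x$ on $U$ for each $x\in L$, and positive integers $K$ and $k$ with $k\le|U|$. For $S\subseteq L$ and $A\subseteq U$, write
$$\mu(S,A)=\sum_{x\in S}\mu_x(A).$$
The task is to distinguish two cases.

- **Yes:** $\mu(S,A)\ge(1-\eta)K$ for some $S,A$ with $|S|\le K$ and $|A|\le k$.
- **No:** $\mu(S,A)\le\eta K$ for all $S,A$ with $|S|\le K$ and $|A|\le k/\eta$.

**Proposition 6.** Fix a rational $\varepsilon\in(0,1/10)$ and let $\eta=\varepsilon^3$. There is a polynomial-time reduction from $\mathrm{Gap}(\eta)$ to cardinality-constrained Markov chain assortment optimization such that

- Yes instances have $\mathrm{OPT}\ge2-3\varepsilon$;
- No instances have $\mathrm{OPT}\le1+4\varepsilon$.

The resulting instances have at most two prices, and each customer visits at most two products.

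*Proof.* We hide an element of $U$ among random elements, a device used in [17]. Pairwise independence [8] keeps the construction polynomial in size.

Choose a prime $p\ge|U|/\varepsilon$ with $p=O(|U|/\varepsilon)$, and regard $U$ as a subset of $\mathbb F_p$. Let $d=\lceil\varepsilon p/k\rceil$. Then
$$\varepsilon\le dk/p\le2\varepsilon,\qquad d<p.$$
The *points* of $\omega=(a,b)\in\mathbb F_p^2$ are $a+ib$ for $i=1,\dots,d$. For a nonnegative function $\nu$ on $\mathbb F_p$, define
$$(\Lambda\nu)(\omega)=\frac pd\sum_{i=1}^d\nu(a+ib).$$
When $\omega$ is uniform, its points are uniform and pairwise independent. Therefore
$$\mathbb E\,\Lambda\nu=\sum_u\nu(u),\qquad \operatorname{Var}(\Lambda\nu)\le\frac pd\sum_u\nu(u)^2.\tag{5}$$

**The instance.** Let $C=\lceil p^2/\varepsilon\rceil$.

- Each $\omega\in\mathbb F_p^2$ is an *entry product*, with price 1 and arrival probability $1/p^2$.
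- Each $x\in L$ has $C$ *copies*. Each copy is a product with price $p|L|/K$ and arrival probability 0.
- From $\omega$, the customer moves to each copy of $x$ with probability $(\Lambda\mu_x)(\omega)/(Cp|L|)$. These probabilities sum to at most 1, because $\Lambda\mu_x\le p$.
- From a copy, the customer leaves.
- At most $CK+p^2$ products may be offered.

Suppose an assortment contains a fraction $s_x$ of the copies of each $x$. Put
$$\nu_s=\frac1K\sum_xs_x\mu_x.$$
A customer arriving at $\omega$ pays 1 if $\omega$ is offered. Otherwise her expected payment is exactly $(\Lambda\nu_s)(\omega)$.

**Yes case.** Let $S,A$ be witnesses. Offer all copies of the elements of $S$, so that $s=\mathbf 1_S$. Also offer every entry product that has no point in $A$. This assortment is feasible.

By the union bound, the entry products earn at least $1-dk/p\ge1-2\varepsilon$. The function $\Lambda(\nu_s\mathbf 1_A)$ is at most $\Lambda\nu_s$ and vanishes on the offered entry products. So the copies earn at least
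$$\mathbb E\,\Lambda(\nu_s\mathbf 1_A)=\nu_s(A)\ge1-\eta.$$
The total is at least $2-3\varepsilon$.

**No case.** Any feasible assortment earns at most
$$\Psi(s)=\mathbb E\max\{1,\Lambda\nu_s\},$$
where $\sum_xs_x\le K+p^2/C\le(1+\varepsilon)K$. The function $\Psi$ is convex, and $\Psi(s)\le(1+\varepsilon)\Psi(s/(1+\varepsilon))$. Moreover, $s/(1+\varepsilon)$ is a convex combination of indicators of sets of size at most $K$. Since $(1+\varepsilon)(1+2\varepsilon)\le1+4\varepsilon$, it suffices to show that $\Psi(\mathbf 1_S)\le1+2\varepsilon$ whenever $|S|\le K$.

Let $\nu=\nu_{\mathbf 1_S}$, which has total mass at most 1. The set $A=\{u:\nu(u)>\eta/k\}$ has at most $k/\eta$ elements. The No condition therefore gives $\nu(A)\le\eta$.

Put $g_1=\Lambda(\nu\mathbf 1_A)$ and $g_0=\Lambda\nu-g_1$. By (5),
$$\mathbb Eg_1\le\eta,\qquad \mathbb Eg_0\le1,\qquad \operatorname{Var}g_0\le\frac{p\eta}{dk}\le\varepsilon^2.$$
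Pointwise, $\max\{1,g_0+g_1\}\le1+|g_0-\mathbb Eg_0|+g_1$. Taking expectations gives
$$\Psi(\mathbf 1_S)\le1+\varepsilon+\eta\le1+2\varepsilon.\qquad∎$$

## 4. Hardness of the gap problem

Fix $\gamma,\eta\in(0,1)$. Constants in asymptotic notation may depend on them. Let $\Gamma$ be a simple graph on a set $V$ of $3m$ vertices, with independence number $\alpha(\Gamma)$. Put
$$t=\lceil m^{2/3}\ln^2m\rceil.$$
Define an instance of $\mathrm{Gap}(\eta)$ as follows.

- $L$ consists of the tuples in $V^{2t}$ in which no two entries are adjacent. Repeated entries are allowed.
- $U=V^t$.
- $\mu_x$ is the law of $(x_{\pi(1)},\dots,x_{\pi(t)})$ for a uniformly random permutation $\pi$ of $[2t]$.
- $K=m^{2t}$ and $k=m^t$.

The instance can be constructed in time $2^{O(t\log m)}$.

**Proposition 7.** Let $m$ be sufficiently large. If $\alpha(\Gamma)\ge m$, this is a Yes instance. If $\alpha(\Gamma)\le(1-\gamma)m$, it is a No instance.

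Write $\mathrm{Ent}$ for Shannon entropy with natural logarithms. For a distribution $q$ on $V$, let $\mathrm{adj}(q)$ be the probability that two independent samples from $q$ are adjacent.

**Lemma 8.** There is $c_0>0$, depending only on $\gamma$, with the following property. If $\alpha(\Gamma)\le(1-\gamma)m$ and $\mathrm{adj}(q)<c_0/m$, then $\mathrm{Ent}(q)\le\ln m-\gamma/4$.

*Proof.* Let $h_2$ be the binary entropy function. By continuity, we can choose $\xi\in(0,1/3)$ such that
$$h_2(\beta)+(1-\beta)\ln(1-\gamma/2)+\beta\ln3\le-\gamma/4\qquad\text{for all }\beta\in[0,3\xi].$$
Put $c_0=\gamma\xi^2$ and $V'=\{v:q(v)\ge\xi/m\}$.

The set $V'$ spans at least $|V'|-\alpha(\Gamma)$ edges, since deleting one endpoint of each edge leaves an independent set. If $|V'|>(1-\gamma/2)m$, then
$$\mathrm{adj}(q)\ge2\cdot\frac{\gamma m}{2}\cdot\frac{\xi^2}{m^2}=\frac{c_0}{m},$$
contrary to the assumption. So $|V'|\le(1-\gamma/2)m$. Also, $\beta=q(V\setminus V')\le3\xi$. Hence
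$$\mathrm{Ent}(q)\le h_2(\beta)+(1-\beta)\ln|V'|+\beta\ln(3m)\le\ln m-\gamma/4.\qquad∎$$

*Proof of Proposition 7.* If $V_0$ is an independent set of size $m$, then $S=V_0^{2t}$ and $A=V_0^t$ satisfy $\mu(S,A)=K$. This proves the first statement.

Now assume $\alpha(\Gamma)\le(1-\gamma)m$. Fix $A\subseteq V^t$ with $|A|\le m^t/\eta$, and put
$$W=\{x\in L:\mu_x(A)\ge\eta/2\}.$$
For $|S|\le K$ we have $\mu(S,A)\le|W|+\eta K/2$. So it suffices to prove $|W|<\eta K/2$.

Suppose not, and let $X=(X_1,\dots,X_{2t})$ be uniform on $W$. The set $W$ is invariant under permutations of coordinates, so $X$ is exchangeable. Moreover,
$$\mathrm{Ent}(X)\ge2t\ln m-\ln(2/\eta).\tag{6}$$

**Step 1: the first half of $X$ has low entropy.** Fix $x\in W$. Let $f(\pi)$ be the Hamming distance from $(x_{\pi(1)},\dots,x_{\pi(t)})$ to $A$. Swapping two values of $\pi$ changes $f$ by at most 2.

Reveal $\pi(1),\dots,\pi(t)$ in order. For any two possible next values, swapping them is a bijection between the corresponding completions of $\pi$. So the Doob martingale of $f$ has increments of absolute value at most 2. With $\tau=\sqrt{8t\ln t}$, Azuma's inequality gives
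$$\Pr[f\ge\mathbb Ef+\tau]\le1/t,\qquad\Pr[f\le\mathbb Ef-\tau]\le1/t.$$
For large $m$ we have $\Pr[f=0]\ge\eta/2>1/t$, so the second inequality forces $\mathbb Ef<\tau$. The first then gives $\Pr[f>2\tau]\le1/t$.

Let $A'$ be the set of tuples within Hamming distance $2\tau$ of $A$. We have shown that $\mu_x(A')\ge1-1/t$ for every $x\in W$. By exchangeability, the law of $X_{\le t}=(X_1,\dots,X_t)$ is the average of $\mu_x$ over $x\in W$. Hence
$$\Pr[X_{\le t}\notin A']\le1/t.$$

Each element of $A'$ is obtained from an element of $A$ by $\lfloor2\tau\rfloor$ operations, each writing one symbol at one position. So $|A'|\le|A|(3mt)^{2\tau}$. Conditioning on whether $X_{\le t}\in A'$ gives
$$\mathrm{Ent}(X_{\le t})\le\ln2+\ln|A'|+\tfrac1t\ln|V^t|\le t\ln m+O(\sqrt t\,\ln^{3/2}m).$$
Together with (6), this shows that for some $\Delta=O(\sqrt t\,\ln^{3/2}m)$,
$$\mathrm{Ent}(X_{\le t})\le t\ln m+\Delta,\qquad \mathrm{Ent}(X)\ge2t\ln m-\Delta.\tag{7}$$
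By the choice of $t$, we have $\Delta/t=o(1)$ and $\Delta/t^2=o(1/m)$.

**Step 2: two coordinates are almost conditionally independent.** Put $E_i=\mathrm{Ent}(X_i\mid X_{<i})$. By exchangeability, consecutive differences are conditional mutual informations:
$$E_i-E_{i+1}=I(X_i;X_{i+1}\mid X_{<i})\ge0.$$
The chain rule and (7) give
$$tE_{t+1}\ge\sum_{i=t+1}^{2t}E_i\ge t\ln m-2\Delta.$$
Consequently,
$$\sum_{i=1}^t i\,(E_i-E_{i+1})=\sum_{i=1}^tE_i-tE_{t+1}\le3\Delta.$$
So there is an index $i\le t$ such that
$$I(X_i;X_{i+1}\mid X_{<i})\le\frac{6\Delta}{t^2}=o(1/m),\qquad E_i\ge E_{t+1}\ge\ln m-o(1).\tag{8}$$

**Step 3: contradiction.** Given $X_{<i}=w$, the variables $X_i$ and $X_{i+1}$ have the same law $q_w$. They are never adjacent. Their joint law is therefore supported on a set of $(q_w\otimes q_w)$-measure $1-\mathrm{adj}(q_w)$.

By Jensen's inequality, the relative entropy of this joint law with respect to $q_w\otimes q_w$ is at least
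$$-\ln(1-\mathrm{adj}(q_w))\ge\mathrm{adj}(q_w).$$
Averaging over $w$ and using (8) gives $\mathbb E_w\,\mathrm{adj}(q_w)=o(1/m)$.

By Markov's inequality, $\mathrm{adj}(q_w)<c_0/m$ with probability $1-o(1)$. For these $w$, Lemma 8 gives $\mathrm{Ent}(q_w)\le\ln m-\gamma/4$. For all other $w$, we have $\mathrm{Ent}(q_w)\le\ln m+\ln3$. Thus
$$E_i=\mathbb E_w\,\mathrm{Ent}(q_w)\le\ln m-\gamma/4+o(1),$$
which contradicts (8) for large $m$. ∎

## 5. Proof of Theorem 1

The ratio $(1+4\varepsilon)/(2-3\varepsilon)$ tends to $1/2$ as $\varepsilon\to0$. By Proposition 6, an approximation algorithm with any constant factor above $1/2$ therefore decides $\mathrm{Gap}(\eta)$ for some fixed $\eta>0$.

### Under ETH

We use two published results.

- **Sparsification [15].** ETH implies that 3SAT with $m_0$ clauses cannot be decided in time $2^{o(m_0)}$.
- **Quasi-linear PCPs [10].** For some constant $\gamma>0$, there is a polynomial-time reduction from 3SAT with $m_0$ clauses to 3SAT with $m\le m_0(\log m_0)^{O(1)}$ clauses. Satisfiable formulas remain satisfiable. Unsatisfiable formulas become formulas in which no assignment satisfies more than $(1-\gamma)m$ clauses.

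Apply this reduction, repeating literals if necessary so that each clause has three. Let $\Gamma$ have one vertex for each literal occurrence. Join two occurrences if they lie in the same clause or are contradictory. Then $\Gamma$ has $3m$ vertices, and $\alpha(\Gamma)$ is the maximum number of simultaneously satisfiable clauses.

Propositions 7 and 6 now produce an assortment instance. Both its length $N$ and the construction time are at most $2^{O(m^{2/3}\log^3m)}$. We may assume $\delta<1/2$. An approximation algorithm with running time $N^{(\log N)^{1/2-\delta}}$ would decide the original formula in time
$$2^{m_0^{1-2\delta/3}(\log m_0)^{O(1)}}=2^{o(m_0)}.$$
This contradicts ETH and proves part 1.

### Under SSEH

For a regular graph, let $\mu_x$ be the distribution of a random neighbor of $x$. SSEH [17] states that for every $\zeta>0$ there is $\delta'>0$ such that the following two cases are NP-hard to distinguish. Here $K$ is $\delta'$ times the number of vertices.

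- Some set $S$ of $K$ vertices has $\mu(S,S)\ge(1-\zeta)K$.
- Every set $S$ of $K$ vertices has $\mu(S,S)\le\zeta K$.

Take $\zeta=\eta^3/8$, let $L=U$ be the vertex set, and put $k=K$. We may assume $K\ge2$. The first case is a Yes instance of $\mathrm{Gap}(\eta)$.

In the second case, let $|S|\le K$ and $|A|\le K/\eta$. Choose $Z\supseteq S\cup A$ with $K\le|Z|\le2K/\eta$, and let $Z'$ be a uniformly random $K$-subset of $Z$. Any one or two given vertices of $Z$ lie in $Z'$ with probability at least
$$\frac{K(K-1)}{|Z|(|Z|-1)}\ge\frac{\eta^2}{8}.$$
Therefore
$$\mu(S,A)\le\mu(Z,Z)\le\frac8{\eta^2}\,\mathbb E\,\mu(Z',Z')\le\frac{8\zeta}{\eta^2}K=\eta K.$$
So the second case is a No instance. This proves part 2. ∎
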